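\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\eps{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\bW{\mathbf{W}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}

\begin{document}

\title[Approximate progressions in Brownian motion]{Approximate arithmetic progressions in the Brownian trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close the trace of $3$ dimensional Brownian motion comes to containing an arithmetic progression of length $6$. We find the exact asymptotic probability of a progression with error $\eps$, an explicit limit law for the largest one, and an integral test for the errors that occur a.s.\ at small scales. The results extend to all dimensions $d\ge3$ and all lengths that the trace avoids. For $n$ steps of simple random walk on $\ZZ^3$, the largest difference of a progression of length $6$, divided by $\sqrt{n/\log n}$, has a Fr\'echet limit.
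\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the unit time trace of $3$ dimensional Brownian motion a.s.\ contains progressions of length $6$ with arbitrarily small spacing $r$ up to an error $\exp(-r^{-2}|\log r|^\theta)$ if $\theta\le1$, and a.s.\ does not if $\theta>1$. This is one consequence of an exact asymptotic formula for the probability of an approximate progression.

Benjamini and Kozma \cite{BK} showed that the longest exact progression in this trace has length $5$. They exclude length $6$ through an upper bound $C/|\log\eps|$ for the probability of a macroscopic progression with error $\eps$. Kosenko, Medina and Yavicoli \cite{KMY} recently gave an occurrence criterion for general scale invariant families of patterns. In particular, for $d,k\ge3$ the trace in $\RR^d$ contains progressions of length $k$ if and only if
\[
\gamma\coloneqq k(d-2)-2d
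\]
is negative. We treat all the remaining cases. So fix $d,k\ge3$ with $\gamma\ge0$, let $W$ be standard Brownian motion in $\RR^d$, and put
\[
\phi(\eps)=\begin{cases}1/\log(1/\eps)&\gamma=0,\\ \eps^\gamma&\gamma>0.\end{cases}
\]
The critical cases, $\gamma=0$, are $(d,k)=(3,6)$, $(4,4)$ and $(6,3)$.

The \emph{progression} $(a,b)\in\RR^{2d}$ is the sequence $a+b,\dotsc,a+kb$, and its \emph{spacing} is $|b|$. A vector $x\in(\RR^d)^k$ is \emph{$\eps$-close} to it if $|x_i-a-ib|\le\eps$ for all $i$. For $t\in[0,\infty)^k$ write $\bW(t)=(W(t_1),\dotsc,W(t_k))$, and let $p_t$ be the density of this vector when the $t_i$ are positive and distinct.

\begin{thm}\label{thm:prob}
There is a constant $\alpha=\alpha(d,k)\in(0,\infty)$ with the following property. Let $\cT\subset[0,\infty)^k$ be a product of compact intervals of positive length. Let $U\subset\RR^{2d}$ be a closed set of progressions, of positive measure and with null boundary, on which $|b|$ is bounded away from $0$ and the first coordinate of $b$ is nonnegative. Let $\cS_\eps$ be the set of $t\in\cT$ for which $\bW(t)$ is $\eps$-close to a member of $U$. Then, as $\eps\to0$,
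\[
\PP(\cS_\eps\ne\emptyset)\sim\alpha\nu\phi(\eps),\qquad
\nu\coloneqq\int_\cT\int_Up_t(a+b,\dotsc,a+kb)\,da\,db\,dt.
\]
If $\gamma=0$ then $\alpha=\pi^k/I$, where
\begin{equation}\label{eq:I}
I=\int_{\substack{s_i\ge0\\ s_1+\dotsb+s_k=1}}\frac{ds_1\dotsm ds_{k-1}}{\Pi(s)^{d/2}},\qquad
\Pi(s)=\sum_{i<j}(j-i)^2\prod_{l\ne i,j}|s_l|.
\end{equation}
In this case, moreover, conditionally on $\cS_\eps\neq\emptyset$ the Lebesgue measure of $\cS_\eps$, divided by its conditional mean, converges in law to a standard exponential variable.
\end{thm}

The sign condition on $b$ only prevents counting a progression together with its reverse. For $\gamma>0$ the constant $\alpha$ is the growth rate of a volume, see \eqref{eq:KSW}.

Next, let $\Lambda(\eps)$ be the largest spacing of a progression all of whose terms are within $\eps$ of $W[0,1]$. The absence of exact progressions is the statement that $\Lambda(\eps)\to0$.

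\begin{thm}\label{thm:frechet}
For every $x>0$,
\[
\lim_{\eps\to0}\PP\big(\Lambda(\eps)<x\,\phi(\eps)^{1/(\gamma+2)}\big)=\exp(-\kappa x^{-\gamma-2}),
\]
where, with $\sigma$ running over the permutations of $\{1,\dotsc,k\}$,
\[
\kappa=\frac{\alpha}{(d-2)(\gamma+2)}\Big(\frac{\Gamma(d/2-1)}{2\pi^{d/2}}\Big)^{k-2}\sum_\sigma\prod_{j=1}^{k-1}|\sigma(j+1)-\sigma(j)|^{2-d}.
\]
\end{thm}

For example, for $(d,k)=(6,3)$ one finds $I=1/8$ and $\kappa=9/8$. The claim in the opening paragraph is a case of the following test.

\begin{thm}\label{thm:test}
Let $\psi$ be nondecreasing, with $0<\psi(r)\le r/4$ for $r>0$. Consider the event that there are progressions with arbitrarily small spacing $|b|>0$ all of whose terms are within $\psi(|b|)$ of $W[0,1]$. It has probability $0$ or $1$ according as
\[
\int_0^1\phi\Big(\frac{\psi(r)}r\Big)\frac{dr}{r^3}
\]
converges or diverges.
\end{thm}

In the critical cases we also get a limit law for exact progressions on the lattice.

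\begin{thm}\label{thm:walk}
Let $\gamma=0$, and let $\Lambda_n$ be the largest spacing of a progression of length $k$ in the range of $n$ steps of simple random walk on $\ZZ^d$. For every $x>0$,
\[
\lim_{n\to\infty}\PP\big(\Lambda_n<x\sqrt{n/\log n}\,\big)=\exp\Big(-\frac{2\kappa}{d\,x^2}\Big).
\]
\end{thm}

The proof of Theorem \ref{thm:walk} uses the slow variation of $\phi$, and we do not treat the walk for $\gamma>0$.

Our proofs do not use \cite{BK} or \cite{KMY}, but they borrow several known ideas. For independent paths, hitting probabilities of this kind are comparable to capacities \cite{FS}, which determines them up to constant factors. To find the constant we pass to the volume of a neighbourhood of an additive Brownian motion; see \cite{KXZ} for the relation between hitting and volume for additive processes. For $\gamma>0$ this volume is handled by subadditivity, as in the extension of the Kesten--Spitzer--Whitman theorem to sums of walks in \cite{AOSS}. For $\gamma=0$ we freeze $k-1$ of the paths and show that the set which the last one has to hit carries a measure of nearly constant potential. This is the principle behind Lawler's estimates for two walks in $\ZZ^4$ \cite[Chapter 3]{L}; see \cite{ASS} for the Wiener sausage in $\RR^4$. That a nearly constant potential produces an exponential law goes back to Darling and Kac \cite{DK}.

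\smallskip
\noindent
{\bf Question:}
Theorem \ref{thm:test} describes the exceptionally large values of $\Lambda(\eps)$. How small does $\Lambda(\eps)$ get, a.s., along exceptional sequences $\eps\to0$?

\section{Proofs}

We begin with notation. The constants $c,C$ depend only on $d$ and $k$ unless we say otherwise, and $|A|$ is the Lebesgue measure of a set $A$. We take $\eps\le1/4$ and write $L=\log(1/\eps)$. Note that $\phi(x)\le C_\lambda\phi(y)$ whenever $x,y\le1/4$ and $x\le\lambda y$. Call a path \emph{regular} on a given bounded interval if it moves by at most $L\eps/2$ in every subinterval of length $\eps^2$. Brownian motion fails to be regular with probability $O(\eps^{-2}e^{-cL^2})$, which is smaller than any power of $\eps$.

Let $D=(k-2)d=2k+\gamma$ and let $\Delta\colon(\RR^d)^k\to\RR^D$ be the second difference, $(\Delta x)_i=x_i-2x_{i+1}+x_{i+2}$. Its kernel consists of the progressions. Let $K$ be the image under $\Delta$ of the product of $k$ closed unit balls, and let $\|\cdot\|$ be the norm with unit ball $K$. Then $x$ is $\eps$-close to some progression if and only if $\|\Delta x\|\le\eps$. Let $f_\eps$ be the uniform probability density on $\eps K$.

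Take independent two-sided Brownian motions $B_1,\dotsc,B_k$ in $\RR^d$ and set
\[
Z(s)=\Delta(B_1(s_1),\dotsc,B_k(s_k)),\qquad s\in\RR^k.
\]
Deleting columns $i<j$ from the $(k-2)\times k$ matrix of second differences leaves a determinant $\pm(j-i)$. Indeed, up to signs these minors are proportional to the $2\times2$ minors of the basis $(1,\dotsc,1)$, $(1,\dotsc,k)$ of the kernel, and deleting the first two columns leaves determinant $1$. By the Cauchy--Binet formula, the maximum of the density of $Z(s)$ is therefore
\[
q(s)=(2\pi)^{-D/2}\Pi(s)^{-d/2}.
\]
Apply the inequality of arithmetic and geometric means to all terms of $\Pi$, or only to those containing $s_i$. This gives
\begin{equation}\label{eq:q}
q(s)\le C\prod_l|s_l|^{-D/(2k)},\qquad
q(s)\le C|s_i|^{-d/2}\prod_{l\ne i}|s_l|^{-\beta},\qquad\beta\coloneqq\frac{D-d}{2k-2}.
\end{equation}
If $\gamma=0$ then $\beta<1$, so the integral $I$ in \eqref{eq:I} is finite. Since $f_\eps$ is at most a constant times the density of $Z(\eps^2,\dotsc,\eps^2)$, we also have
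\begin{equation}\label{eq:smooth}
\sup_y\EE f_\eps(y+Z(s))\le Cq(|s_1|+\eps^2,\dotsc,|s_k|+\eps^2).
\end{equation}

Our first goal is to understand
\[
V=V(h,\eps)=\big|Z([0,h]^k)+\eps K\big|,\qquad
N(z)=N_{h,\eps}(z)=\int_{[0,h]^k}f_\eps(Z(s)-z)\,ds,
\]
which are defined for all $h,\eps>0$. The following lemma allows us to discard unlikely events.

\begin{lem}\label{lem:L2}
For all $h,\eps>0$ and every event $F$ we have $\EE(V1_F)\le2^{k/2}\,\EE V\sqrt{\PP(F)}$.
\end{lem}

\begin{proof}
Let $\EE_i$ denote expectation over $B_i$ alone. With the other motions frozen, $V$ is the volume swept up to time $h$ by a fixed compact set moving along a linear image of $B_i$. Let $\tau_z$ be the time at which $z$ is first covered. Then
\[
V^2\le2\int1\{\tau_z\le h\}\,\big|\{z':\tau_z\le\tau_{z'}\le h\}\big|\,dz.
\]
The last set is swept during $[\tau_z,\tau_z+h]$, so the strong Markov property gives $(\EE_iV^2)^{1/2}\le\sqrt2\,\EE_iV$. By Minkowski's inequality this remains true when $V$ is replaced by its average over some of the other motions. Hence $\EE V^2\le2\EE(\EE_1V)^2\le4\EE(\EE_2\EE_1V)^2\le\dotsb\le2^k(\EE V)^2$. Now use Cauchy--Schwarz.
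\end{proof}

When $\gamma=0$ we put $\alpha=\pi^k/I$ and $m=L/\alpha$. In this case $q$ is homogeneous of degree $-k$. So for the shell $S=\{s\in\RR^k:s_k\ge0,\ 1\le\sum|s_i|<e\}$ and any $r>0$,
\begin{equation}\label{eq:shell}
\int_{rS}q(s)\,ds=2^{k-1}(2\pi)^{-k}I=\frac1{2\alpha}.
\end{equation}
There are about $2L$ such shells between the time scales $\eps^2$ and $1$. We show that their contributions to the potential seen by $B_k$ obey a law of large numbers, with a very small lower tail.

\begin{lem}\label{lem:potential}
Let $\gamma=0$ and $0<\eta<1/4$, and define the following function of $B_1,\dotsc,B_{k-1}$:
\[
G_\eps(y)=\int_{[-\eta,\eta]^{k-1}\times[0,\eta]}\EE_kf_\eps(y+Z(s))\,ds.
\]
There is $c_\eta>0$ such that $\PP(G_\eps(y)<(1-\eta)m)\le\eps^{c_\eta}$ for all small $\eps$ and all $y\in\eps K$.
\end{lem}

\begin{proof}
Put $\theta=\eta/5$ and $S_\delta=\{s\in S:\min|s_i|\ge\delta\}$. Fix $\delta>0$ such that $\mu\coloneqq\int_{S_\delta}q\ge(1-\theta)/(2\alpha)$. Let $r_j=e^j\eps^2$ and let $n=2L+O(1)$ be the largest integer with $r_{n+1}\le\eta$. We will choose a large integer $M$, independent of $\eps$, with $e^{-M}\le\delta/2$. Define
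\begin{gather*}
\xi_j=\int_{r_jS_\delta}\EE_kf_\eps(y+Z(s))\,ds,\qquad
\cG_j=\sigma\big(B_i(t):i<k,\ |t|\le r_j\big),\\
R_j^2=r_j^{-1}\sum_{i<k}\big(|B_i(r_j)|^2+|B_i(-r_j)|^2\big).
\end{gather*}
Then $G_\eps(y)\ge\sum_{j=M}^n\xi_j$, and $\xi_j$ is $\cG_{j+1}$-measurable. We claim that for $j\ge M$
\begin{equation}\label{eq:moments}
\EE(\xi_j\,|\,\cG_{j-M})\ge\mu-C_\delta e^{-M}(1+R_{j-M}^2),\qquad\EE(\xi_j^2\,|\,\cG_{j-M})\le C_\delta,
\end{equation}
with $C_\delta$ independent of $M$. To prove this, rescale so that $r_j=1$. Since $D=2k$ the formula for $\xi_j$ is unchanged, with $\eps$ replaced by $e^{-j/2}\le e^{-M/2}$, and we are conditioning on the times in $[-e^{-M},e^{-M}]$.

For $s\in S_\delta$, the conditional law of $Z(s)$ is Gaussian. Its mean has norm at most $e^{-M/2}R_{j-M}$. Its covariance is at least $c_\delta$ times the identity and at most the unconditional covariance. So on $2e^{-M/2}K$ its density is at least $q(s)\exp(-C_\delta e^{-M}(1+R^2_{j-M}))$. This gives the first inequality.

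For the second it is enough to treat the part of $S_\delta$ in one orthant, say the positive one. Let $Z'$ be $Z$ with $B_k$ replaced by an independent copy. We must integrate over $s$ and $s'$ the conditional expectation of $f(y+Z(s))f(y+Z'(s'))$, where $f=f_{e^{-j/2}}$. Both $Z(s)$ and $Z'(s')$ contain the contribution of the increments of $B_1,\dotsc,B_{k-1}$ over $[\delta/2,\delta]$. This contribution has a density bounded by $C_\delta$, and it is independent of the remaining summands and of the conditioning. Integrating it out leaves at most
\begin{align*}
C_\delta\EE(f*f)(Z(s)-Z'(s'))&\le C_\delta\,q(s_1-s_1',\dotsc,s_{k-1}-s'_{k-1},s_k+s'_k)\\
&\le C_\delta\prod_{i<k}|s_i-s_i'|^{-\beta}
\end{align*}
by \eqref{eq:q}. This is integrable because $\beta<1$, and \eqref{eq:moments} follows.

Return to the original scale. The sum $\sum_{j=0}^nR_j^2$ is the squared length of a centred Gaussian vector of dimension $2d(k-1)(n+1)$. Its covariance matrix consists of blocks $(e^{-|j-j'|/2})_{j,j'}$, so it has norm at most $5$. By comparison with a $\chi^2$ variable, the sum is at most $20dkn$ except with probability $Ce^{-cn}$. We can therefore fix $M$ so that, outside this event,
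\[
\sum_{j=M}^n\EE(\xi_j\,|\,\cG_{j-M})\ge(n-M)\mu-\theta\mu n.
\]
Let $\zeta_j=\EE(\xi_j\,|\,\cG_{j-M})-\xi_j$. From \eqref{eq:moments} and $e^{-x}\le1-x+x^2/2$ for $x\ge0$ we get $\EE(e^{\lambda\zeta_j}\,|\,\cG_{j-M})\le e^{C_\delta\lambda^2}$ for $\lambda\ge0$. Since $\zeta_{j-M-1}$ is $\cG_{j-M}$-measurable, this can be iterated along each residue class modulo $M+1$. Markov's inequality with a small $\lambda$, and a union bound over the classes, show that $\PP(\sum_j\zeta_j>\theta\mu n)$ is exponentially small in $n$. Outside the two exceptional events $G_\eps(y)\ge(n-M-2\theta n)\mu$, which exceeds $(1-\eta)m$ for small $\eps$.
\end{proof}

\begin{prop}\label{prop:volume}
There is $\alpha\in(0,\infty)$ such that for every fixed $h>0$, as $\eps\to0$,
\[
\EE V(h,\eps)\sim\alpha h^k\phi(\eps).
\]
If $\gamma=0$ then $\alpha=\pi^k/I$, and $\EE|\{z:N(z)>xm\}|\sim e^{-x}h^k/m$ for every $x>0$.
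\end{prop}

\begin{proof}
By scaling we may take $h=1$, so that $\int N(z)\,dz=1$.

First let $\gamma>0$. Covering a large cube by smaller ones gives $\EE V(T,1)\le\lceil T/T_0\rceil^k\EE V(T_0,1)$ for all $T,T_0>0$. Hence
\begin{equation}\label{eq:KSW}
\alpha\coloneqq\lim_{T\to\infty}T^{-k}\EE V(T,1)
\end{equation}
exists and is finite, and $\EE V(1,\eps)=\eps^D\EE V(\eps^{-2},1)=(\alpha+o(1))\eps^\gamma$. By \eqref{eq:smooth} and \eqref{eq:q},
\[
\EE\int N^2=\iint\EE(f_\eps*f_\eps)(Z(s)-Z(s'))\,ds\,ds'\le C\Big(\int_0^1(t+\eps^2)^{-D/(2k)}dt\Big)^k\le C\eps^{-\gamma}.
\]
Cauchy--Schwarz gives $1\le\EE V\cdot\EE\int N^2$, so $\alpha>0$.

From now on $\gamma=0$. Let $\cF_t$ be generated by the whole paths $B_1,\dotsc,B_{k-1}$ and by $B_k$ on $[0,t]$.

\smallskip
\emph{The upper bound.} Fix $\eta$ as in Lemma \ref{lem:potential}, and put $\eps_1=L\eps$ and $\eps_2=L^2\eps$. Consider the grid points $t=(t',t_k)\in\eps^2\ZZ^k\cap[0,1]^k$. Call $t'$ \emph{good} if $G_{\eps_2}(0)$, computed for the motions $B_i(t_i+\cdot)-B_i(t_i)$, $i<k$, is at least $(1-2\eta)m$. This property is $\cF_0$-measurable. Let $A$ be the union of $Z(t)+\eps_1K$ over the grid points for which $t'$ is not good. As $\log(1/\eps_2)\sim L$, Lemma \ref{lem:potential} gives
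\[
\EE|A|\le C\eps^{-2k}\eps_2^{c_\eta}\eps_1^{2k}=o(1/m).
\]

For $z\in\RR^D$ let $\tau$ be the first time $u\ge0$ at which $z\in Z([0,1]^{k-1}\times\{u\})+\eps K$. It is a stopping time. Let $E_z\in\cF_\tau$ be the event that $\tau\le1$ and $\|Z(t',\tau)-z\|\le\eps_1$ for some good $t'$. Suppose that all the $B_i$ are regular on $[0,1]$ and that $\tau\le1$. Take $s'$ with $\|Z(s',\tau)-z\|\le\eps$, and round $(s',\tau)$ down to a grid point $t$. Both $Z(t)$ and $Z(t',\tau)$ are within $\eps_1$ of $z$, so either $z\in A$ or $E_z$ holds. Using Lemma \ref{lem:L2} for the irregular paths, we get
\begin{equation}\label{eq:cover}
(1-o(1))\EE V\le\int\PP(E_z)\,dz+o(1/m).
\end{equation}
Now put $\widetilde N(z)=\int_{[-\eta,1+\eta]^k}f_{\eps_1+\eps_2}(Z(s)-z)\,ds$. For $\|y\|\le\eps_1$ we have $f_{\eps_1+\eps_2}(y+\cdot)\ge(1+1/L)^{-D}f_{\eps_2}$. On $E_z$ use this with $y=Z(t',\tau)-z$, and keep only the times $s\in(t',\tau)+[-\eta,\eta]^{k-1}\times[0,\eta]$. The strong Markov property of $B_k$ and the goodness of $t'$ give $\EE(\widetilde N(z)\,|\,\cF_\tau)\ge(1-3\eta)m$ on $E_z$, for small $\eps$. Therefore
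\[
(1-3\eta)m\int\PP(E_z)\,dz\le\EE\int\widetilde N(z)\,dz=(1+2\eta)^k.
\]
Since $\eta$ is arbitrary, \eqref{eq:cover} gives $\limsup m\EE V\le1$.

\smallskip
\emph{The lower bound and the exponential law.} Let $N_t(z)$ be the part of the integral $N(z)$ in which $s_k\le t$, and let $u_t(z)=\EE(N(z)-N_t(z)\,|\,\cF_t)$. Consider the probability measure
\[
\widehat\PP(d\omega,dz,ds)=f_\eps(Z(s)-z)\,\PP(d\omega)\,dz\,ds,\qquad s\in[0,1]^k,
\]
and the variable $u=u_{s_k}(z)$. Under $\widehat\PP$ the paths have their original law, $s$ is uniform, $y=Z(s)-z$ is uniform on $\eps K$, and the three are independent. By the Markov property, $u$ is the integral defining $G_\eps(y)$ for the motions $B_i(s_i+\cdot)-B_i(s_i)$, except that its domain is $\prod_{i<k}[-s_i,1-s_i]\times[0,1-s_k]$. This domain contains the original one when $s\in[\eta,1-\eta]^k$. So Lemma \ref{lem:potential}, with $\eta$ arbitrarily small, shows that $\widehat\EE(1-u/m)_+\to0$. On the other hand, the part of the domain where the absolute values of the coordinates sum to less than $\eps^2$ contributes at most $C$ to $u$, and the rest is covered by $2L+C$ shells. Thus $\widehat\EE u\le m+C$ by \eqref{eq:shell}. Together these give
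\begin{equation}\label{eq:L1}
\widehat\EE|u-m|=o(m).
\end{equation}

For $\lambda>0$ and each $z$, calculus gives
\[
1-e^{-\lambda N}=\lambda\int_0^1e^{-\lambda N_t}\,dN_t,\qquad
\lambda N-(1-e^{-\lambda N})=\lambda^2\int_0^1e^{-\lambda N_t}(N-N_t)\,dN_t.
\]
Take expectations and integrate over $z$. As $dN_t/dt$ is $\cF_t$-measurable, we may replace $N-N_t$ by $u_t$. With $\Phi=\lambda^{-1}\EE\int(1-e^{-\lambda N(z)})\,dz$ we obtain
\[
\Phi=\widehat\EE e^{-\lambda N_{s_k}(z)},\qquad1-\Phi=\lambda\widehat\EE\big(ue^{-\lambda N_{s_k}(z)}\big).
\]
For $\lambda=\theta/m$ with $\theta>0$ fixed, \eqref{eq:L1} shows that $1-\Phi=\theta\Phi+o(1)$, so $\Phi\to1/(1+\theta)$. But $\Phi$ is the Laplace transform at $\theta$ of the probability density $F_\eps(x)=m\EE|\{N>xm\}|$ on $(0,\infty)$. So these densities converge weakly to $e^{-x}$. As they are monotone, they converge at every $x>0$. Finally $m\EE V\ge F_\eps(x)$ for all $x>0$, so $\liminf m\EE V\ge1$.
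\end{proof}

We now return to a single path. A \emph{box} of side $h$ with corner $t$ is a cube $Q=\prod[t_i,t_i+h]\subset[0,\infty)^k$ whose $k$ intervals are disjoint. Its \emph{gaps} are the $k-1$ intervals of the time axis that separate them. We attach to $Q$ the independent motions $B_i(s)=W(t_i+s)-W(t_i)$, $0\le s\le h$, and the resulting $Z$, $V$ and $N$. Let $H_Q$ be the event that $\|\Delta\bW(s)\|\le\eps$ for some $s\in Q$. Then
\begin{equation}\label{eq:HQ}
\begin{gathered}
H_Q=\{-\Delta\bW(t)\in Z([0,h]^k)+\eps K\},\\
N_Q\coloneqq\int_Qf_\eps(\Delta\bW(s))\,ds=N(-\Delta\bW(t)).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:box}
Choose $k-2$ gaps of $Q$ and a subinterval of each, with lengths $g_1,\dotsc,g_{k-2}$. If the random set $A\subset\RR^D$ and the event $F$ are determined by the increments of $W$ outside these subintervals, then
\begin{gather*}
\PP(-\Delta\bW(t)\in A)\le C\,\EE|A|\prod g_j^{-d/2},\\
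\PP(H_Q\cap F)\le C\,\EE V(h,\eps)\sqrt{\PP(F)}\prod g_j^{-d/2}.
\end{gather*}
\end{lem}

\begin{proof}
Given the other increments, $\Delta\bW(t)$ is an affine function of the $k-2$ increments across the chosen subintervals. Its linear part is one of finitely many maps. It is injective, because an element of its kernel yields a progression in which the two terms adjacent to the unused gap coincide, and such a progression is constant. So the conditional density of $\Delta\bW(t)$ is at most $C\prod g_j^{-d/2}$, which gives the first bound. The second follows from the first, \eqref{eq:HQ} and Lemma \ref{lem:L2}.
\end{proof}

Note that $\EE V(h,\eps)\le\EE V(1,\eps)\le C\phi(\eps)$ for all $h\le1$. The next lemma says that a progression of unit spacing is typically visited on the unit time scale.

\begin{lem}\label{lem:tail}
There is a bounded function $\omega$ on $[1,\infty)$, tending to $0$ at infinity, with the following property. Let $J\subset[0,\infty)$ be an interval of length $T\ge1$ and let $R\ge1$. With probability at least $1-T\omega(R)\phi(\eps)$, there is no $t$ with $\min t_i\in J$ such that $\bW(t)$ is $\eps$-close to a progression of spacing at least $1$ and $|t_i-t_j|\notin(1/R,R)$ for some $i\ne j$.
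\end{lem}

For $R=1$ the last condition is always satisfied, so the lemma then covers all $t$.

\begin{proof}
By a union bound and stationarity of increments it is enough to take $J=[0,1]$. For such a $t$, the points $W(t_i)$ are at least $1/2$ apart. Let $h$ be the largest of $1,\frac12,\frac14,\dotsc$ with $3h\le\min_{i\ne j}|t_i-t_j|$, and let $Q$ be a cube of the grid $h\ZZ^k$ that contains $t$. It is a box, and the lengths of its gaps are positive multiples of $h$. Apply Lemma \ref{lem:box} with all gaps except a shortest one.

If $h=1$ we get $\PP(H_Q)\le C\phi(\eps)\prod g^{-D/(2k-2)}$, the product being over the lengths $g$ of all $k-1$ gaps. Since $D>2k-2$, this is summable over the possible $Q$.

If $h<1$, the shortest gap has length at most $6h$, and $W$ oscillates by at least $1/2$ on the union of this gap and its two neighbouring intervals. Take this as the event $F$, so that $\PP(F)\le Ce^{-c/h}$. The sum of the resulting bounds over the possible $Q$ of side $h$ is at most
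\[
C\phi(\eps)e^{-c/h}h^{-1}\Big(\sum_{n\ge1}(nh)^{-d/2}\Big)^{k-2},
\]
which is summable over $h$.

Thus each $Q$ contributes at most $w(Q)\phi(\eps)$, where $w$ does not depend on $\eps$ and $\sum w(Q)<\infty$. Once $R$ is large, a fixed box contains no $t$ with some $|t_i-t_j|\notin(1/R,R)$. The lemma follows by dominated convergence.
\end{proof}

We also need to know that two different approximate progressions rarely appear together, even if they share some of their terms.

\begin{lem}\label{lem:pair}
Let $Q,Q'\subset(0,\infty)^k$ be fixed boxes of side $h\le1$, any two of whose intervals are equal or disjoint. If $Q'$ has an interval which is not an interval of $Q$, then $\PP(H_Q\cap H_{Q'})=o(\phi(\eps))$.
\end{lem}

\begin{proof}
Here constants may depend on the boxes. For $t\in Q$ and $t'\in Q'$ put $s_i=|t'_i-t_j|$ if $t'_i$ lies in the same interval as some $t_j$, and $s_i=1$ otherwise. Given the values of $W$ at the other $2k-1$ times, each coordinate of $W(t'_i)$ has variance at least $cs_i$. Consequently, given $\bW(t)$, each coordinate of $\sum\lambda_iW(t_i')$ has variance at least $c\max\lambda_i^2s_i\ge(c/k)\sum\lambda_i^2s_i$, for all real $\lambda_i$. So the conditional covariance of $\Delta\bW(t')$ dominates that of $Z(cs/k)$. Let $i_0$ be the index of an interval of $Q'$ not belonging to $Q$. By \eqref{eq:smooth} and \eqref{eq:q},
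\[
\EE\big(f_\eps(\Delta\bW(t'))\,|\,\bW(t)\big)\le C\prod_{i\ne i_0}(s_i+\eps^2)^{-\beta}.
\]
Also $\EE f_\eps(\Delta\bW(t))\le C$. Since $(2k-2)(\beta-1)=\gamma+2-d\le\gamma-1$, integrating over $t$ and $t'$ gives
\begin{equation}\label{eq:pair}
\EE(N_QN_{Q'})\le C\Big(\int_0^1(u+\eps^2)^{-\beta}du\Big)^{k-1}\le
\begin{cases}C&\gamma=0,\\ CL^{k-1}\eps^{1-\gamma}&\gamma\ge1.\end{cases}
\end{equation}

Let $\gamma=0$ and $x>0$. By \eqref{eq:pair}, the probability that both $N_Q$ and $N_{Q'}$ exceed $xm$ is $o(1/m)$. By Lemma \ref{lem:box} and Proposition \ref{prop:volume},
\[
\PP(H_Q,\ N_Q\le xm)\le C\big(\EE V-\EE|\{N>xm\}|\big)\le C(x+o(1))/m,
\]
and the same holds for $Q'$. Now let $x\to0$.

Let $\gamma\ge1$. If $W$ is regular on the intervals of $Q$ and $H_Q$ holds, then $\|\Delta\bW\|\le L\eps$ on a subcube of $Q$ of side $\eps^2$. So $N_Q$, computed with $L\eps$ in place of $\eps$, is at least $c\eps^{-\gamma}L^{-D}$. The same holds for $Q'$. Markov's inequality and \eqref{eq:pair}, with $L\eps$ in place of $\eps$, give $\PP(H_Q\cap H_{Q'})\le CL^{2D+k}\eps^{\gamma+1}$.
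\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
Constants may now depend on $\cT$ and $U$. Put
\[
\rho(t)=\int_Up_t(a+b,\dotsc,a+kb)\,da\,db,\qquad\Theta x=(2x_1-x_2,\,x_2-x_1).
\]
The linear map $x\mapsto(\Theta x,\Delta x)$ preserves volume, and it sends the progression $(a,b)$ to $((a,b),0)$.

We start with the first moment. Let $\rho_\eps(t,z)$ be the integral of $p_t$, in these coordinates, over the $x$ with $\Delta x=z$ and with $\Theta x=(a,b)$ within $5\eps$ of $U$. The density $p_t$ is a product of $k$ heat kernels at bounded times, and integration over $a$ removes the first one. For small $\eps$ and $z\in\eps K$, the others are evaluated at points of length at least $|b|/2\ge c$, so their product is at most $Ce^{-c|b|^2}$. Hence $\rho_\eps(t,z)$ is bounded, and it tends to $\rho(t)$ uniformly in $z\in\eps K$, for almost every $t$. In particular $0<\nu<\infty$. If $t\in\cS_\eps$, then $\Delta\bW(t)\in\eps K$ and $\Theta\bW(t)$ is within $5\eps$ of $U$. So $X\coloneqq|\cS_\eps|/|\eps K|$ satisfies
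\begin{equation}\label{eq:mean}
\limsup_{\eps\to0}\EE X\le\nu.
\end{equation}

Next we examine one small box. Let $\cC$ be a compact set of vectors with positive and distinct coordinates, on which $\rho$ is then continuous. Let $Q$ be a box of side $h$ with corner $t\in\cC$. Write $o_h(1)$ for a quantity that tends to $0$, uniformly in $t\in\cC$, when first $\eps\to0$ and then $h\to0$. Let $O_Q$ be the event that $|B_i|\le h^{1/3}$ on $[0,h]$ for all $i$. It fails with probability at most $C\exp(-ch^{-1/3})$. Let $U^+$ be the set of points within $20h^{1/3}$ of $U$, let $U^-$ be the set of points farther than $20h^{1/3}$ from its complement, and put
\[
E_Q^\pm=H_Q\cap O_Q\cap\{\Theta\bW(t)\in U^\pm\}.
\]
Suppose that $\eps\le h^{1/3}$ and $O_Q$ holds. If $s\in Q$ and $\bW(s)$ is $\eps$-close to $(a,b)$, then $\bW(t)$ is $2h^{1/3}$-close to $(a,b)$, so $|(a,b)-\Theta\bW(t)|\le10h^{1/3}$. Thus $E_Q^+$ holds if one such progression is in $U$. On $E_Q^-$ all such progressions are in $U$, and the first coordinate of their $b$ is at least $10h^{1/3}$.

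Condition on the motions $B_i$ of the box. On $O_Q$, the vector $\bW(t)$ is then Gaussian with mean $O(h^{1/3})$ and with covariance within $O(h)$ of its unconditional one. These covariances are uniformly nondegenerate on $\cC$, and $U^+\setminus U^-$ shrinks to the null set $\partial U$. So the conditional density of $(\Theta\bW(t),\Delta\bW(t))$, integrated over $U^\pm$ in the first variable, equals $\rho(t)+o_h(1)$ whenever the second variable is in $2h^{1/3}K$. On $O_Q$ this symmetric set contains $Z([0,h]^k)+\eps K$. By \eqref{eq:HQ}, Lemma \ref{lem:L2} and Proposition \ref{prop:volume},
\begin{equation}\label{eq:one}
\PP(E_Q^\pm)=(\rho(t)+o_h(1))\,\EE(V1_{O_Q})=(\rho(t)+o_h(1))\,\alpha h^k\phi(\eps).
\end{equation}
For $\gamma=0$ and $x>0$, the same argument applied to the set $\{N>xm\}$ gives
\begin{equation}\label{eq:oneexp}
\PP(E_Q^-,\ N_Q>xm)=(\rho(t)+o_h(1))\,e^{-x}h^k/m.
\end{equation}

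We prove the upper bound. By Lemma \ref{lem:tail} and scaling, we may discard the $t\in\cT$ having two coordinates within $\delta$ of each other, at a cost of $\phi(\eps)$ times a quantity that tends to $0$ with $\delta$. Cover the rest of $\cT$ by boxes of the grid $h\ZZ^k$, with $h<\delta/4$. By Lemma \ref{lem:box} and Proposition \ref{prop:volume}, for small $\eps$ each of these has $\PP(H_Q)\le C_\delta h^k\phi(\eps)$ and $\PP(H_Q\setminus O_Q)=o_h(1)h^k\phi(\eps)$. So the boxes whose corner has a coordinate below $\delta'$ contribute at most $C_\delta(\delta'+h)\phi(\eps)$. The other corners lie in a set $\cC$ as above, and summing \eqref{eq:one} gives a Riemann sum for $\rho$. Letting $\eps$, $h$, $\delta'$ and $\delta$ tend to $0$ in this order, we get $\limsup\PP(\cS_\eps\ne\emptyset)/\phi(\eps)\le\alpha\nu$.

For the lower bound take $\cC$ to be a finite union of cubes in the interior of $\cT$, with $\int_\cC\rho$ as close to $\nu$ as we wish. Use the boxes of side $h$ with corners in $\cC\cap(h+h^2)\ZZ^k$. Any two of their intervals are equal or disjoint, and for small $h$ each $E_Q^-$ implies $\cS_\eps\ne\emptyset$. We claim that for small fixed $h$
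\begin{equation}\label{eq:two}
\PP(E_Q^-\cap E_{Q'}^-)=o(\phi(\eps))\qquad\text{whenever }Q\ne Q'.
\end{equation}
This follows from Lemma \ref{lem:pair}, unless $Q'$ is obtained from $Q$ by permuting the intervals. In that case the two events would give $(a,b),(a',b')\in U$ and a permutation $\sigma\ne\mathrm{id}$ with $|a+ib-a'-\sigma(i)b'|\le4h^{1/3}$ for all $i$. Since $|b'|\ge c$, the second differences of $\sigma$ vanish, so $\sigma$ is the reversal. Then $|b+b'|\le8h^{1/3}$, whereas the first coordinate of $b+b'$ is at least $20h^{1/3}$. So the two events are disjoint, proving \eqref{eq:two}. Bonferroni's inequality, \eqref{eq:one} and \eqref{eq:two} now give $\liminf\PP(\cS_\eps\ne\emptyset)/\phi(\eps)\ge\alpha\nu$.

Finally let $\gamma=0$. On $E_Q^-$ we have $X\ge N_Q$, so using \eqref{eq:oneexp} in the last argument gives $\liminf m\PP(X>xm)\ge\nu e^{-x}$ for every $x>0$. But $\int_0^\infty m\PP(X>xm)\,dx=\EE X$. By \eqref{eq:mean} and Fatou's lemma, $\EE X\to\nu$ and $m\PP(X>xm)\to\nu e^{-x}$ in $L^1$, hence pointwise by monotonicity. Dividing by $m\PP(\cS_\eps\ne\emptyset)\to\nu$ gives the exponential law.
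\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frechet}]
Let $P(T,\eps)$ be the probability that $\bW(t)$ is $\eps$-close to a progression of spacing at least $1$ for some $t\in[0,T]^k$. After reversing the progression if necessary, the first coordinate of $b$ is nonnegative. So for fixed $M$, Theorem \ref{thm:prob} gives $P(M,\eps)\sim\alpha\nu_M\phi(\eps)$, where
\[
\nu_M=\frac12\int_{[0,M]^k}\int_{|b|\ge1}\int_{\RR^d}p_t(a+b,\dotsc,a+kb)\,da\,db\,dt.
\]
Split according to the order of the times and integrate over $a$, which removes the first heat kernel. The integral over the earliest time then gives a factor $(M-\max t_i+\min t_i)_+$. Monotone convergence gives
\[
\lim_{M\to\infty}\frac{\nu_M}M=\frac12\sum_\sigma\int_{|b|\ge1}\prod_{j=1}^{k-1}g\big((\sigma(j+1)-\sigma(j))b\big)\,db=\frac\kappa\alpha.
\]
Here $g(x)=\frac12\pi^{-d/2}\Gamma(d/2-1)|x|^{2-d}$ is the Green function, and the last equality uses polar coordinates and $(k-1)(d-2)=d+\gamma+2$.

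Now let $\eps\to0$ and $T\to\infty$ with $T\phi(\eps)\to\lambda\in(0,\infty)$, and cut $[0,T]$ into blocks of length $M$. By independence, the probability that no single block produces a progression tends to $\exp(-\lambda\alpha\nu_M/M)$. If the times $t_i$ are not all in one block, then either two of them differ by at least $\sqrt M$, or the earliest is within $\sqrt M$ of the end of a block. By Lemma \ref{lem:tail}, the upper limit of the probability of a progression with such times is at most $\lambda(\omega(\sqrt M)+\omega(1)/\sqrt M)$. Letting $M\to\infty$ we conclude that
\begin{equation}\label{eq:poisson}
1-P(T,\eps)\to e^{-\kappa\lambda}.
\end{equation}
By scaling, $\PP(\Lambda(\eps)<r)=1-P(r^{-2},\eps/r)$. For $r=x\phi(\eps)^{1/(\gamma+2)}$ we have $\eps/r\to0$ and $r^{-2}\phi(\eps/r)\to x^{-\gamma-2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
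Put $M=3k$, $r_n=M^{-n/2}$ and $\eps_n=\psi(r_n)/r_n$. For $r\in[r_{n+1},r_n]$ we have $\eps_{n+1}/\sqrt M\le\psi(r)/r\le\sqrt M\eps_n$. So the integral converges if and only if $\sum M^n\phi(\eps_n)$ does.

Suppose that it converges. Then $\eps_n\to0$. For large $n$, scaling and Lemma \ref{lem:tail} bound the probability of a progression as in the theorem with $|b|\in[r_{n+1},r_n]$ by $P(M^{n+1},\sqrt M\eps_n)\le CM^n\phi(\eps_n)$. The Borel--Cantelli lemma finishes this case.

Suppose that it diverges. Let $Q=\prod_{i=1}^k[(3i-1)/M,3i/M]$. Let $E(\eps)$ be the event that $\bW(t)$ is $\eps$-close to a progression with spacing in $[1,2]$ for some $t\in Q$. By Theorem \ref{thm:prob} and monotonicity, $\PP(E(\eps))\ge c\phi(\eps)$ for all $\eps\le1/4$. The \emph{blocks of level $n$} are the intervals $[jM^{-n},(j+1)M^{-n}]\subset[0,1]$. Call such a block \emph{successful} if the increments of $W$ on it, rescaled to unit time, satisfy $E(\eps_n)$. A successful block gives a progression with $r_n\le|b|\le2r_n$ and error at most $\psi(r_n)\le\psi(|b|)$. So it is enough to show that for every $n$ the probability $x_n$ of having no successful block of level $n$ or more is $0$.

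Let $y_n$ be the probability that a given block of level $n$ contains a successful block, possibly itself. By independence $x_n=(1-y_n)^{M^n}$. Assume that some $x_n$ is positive. As $x_n$ is nondecreasing, this forces $y_n\to0$. Take a block of level $n$ and rescale it to $[0,1]$. Let $F_i$ be the event that the $i$th of its $M$ subblocks of level $n+1$ contains a successful block. Every gap of $Q$ consists of two subblocks, so in every gap we can choose a subblock other than the $i$th. Lemma \ref{lem:box} then gives
\[
\PP(E(\eps_n)\cap F_i)\le C\phi(\eps_n)\sqrt{y_{n+1}}.
\]
Hence $\PP(E(\eps_n)\setminus\bigcup F_i)\ge c\phi(\eps_n)$ for large $n$, and
\[
1-y_n\le(1-y_{n+1})^M-c\phi(\eps_n)\le(1-y_{n+1})^M(1-c\phi(\eps_n)).
\]
Thus $x_n\le x_{n+1}\exp(-cM^n\phi(\eps_n))$ for all large $n$. Iterating gives $x_n=0$ for all large $n$, a contradiction.
\end{proof}

We turn to the lattice, and assume $\gamma=0$ from now on. Let $X$ be the continuous time simple random walk on $\ZZ^d$ with jump rate $d$. Its coordinates are independent and have variance $t$ at time $t$. By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, sums of i.i.d.\ real variables with mean $0$, variance $1$ and an exponential moment can be coupled with linear Brownian motion so that the largest distance between them at times $1,\dotsc,n$ exceeds $C\log n+x$ with probability at most $Ce^{-cx}$. Apply this to each coordinate, and use the Poisson and Gaussian tails between integer times. We get a coupling of $X$ and $W$ in which
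\begin{equation}\label{eq:KMT}
\sup_{t\le2n}|X(t)-W(t)|\le\log^2n
\end{equation}
except with probability smaller than any power of $1/n$. So progressions of $X$ give approximate progressions of $W$. The next lemma will give the converse.

\begin{lem}\label{lem:lattice}
Let $X_1,\dotsc,X_k$ be independent copies of $X$ and let $Y(s)=\Delta(X_1(s_1),\dotsc,X_k(s_k))$. Put $r=\log^3n$, $\cR=Y([0,n]^k)$ and $\cR^+=(\cR+rK)\cap\ZZ^D$. Then $\EE\#(\cR^+\setminus\cR)=o(n^k/\log n)$.
\end{lem}

\begin{proof}
Let $\ell(v)=|\{s\in[0,n]^k:Y(s)=v\}|$. We first show that for $w\in\ZZ^D$
\begin{equation}\label{eq:fourier}
\EE\sum_v(\ell(v+w)-\ell(v))^2\le Cn^k\log(2+|w|).
\end{equation}
Let $\TT=\RR/2\pi\ZZ$, and on its powers let $|\cdot|$ denote the distance to $0$. For $\theta\in\TT^D$ define $\theta_1,\dotsc,\theta_k\in\TT^d$ by $\theta\cdot\Delta x=\sum\theta_i\cdot x_i$. The characteristic function of $X(t)$ at $\theta_i$ lies between $0$ and $e^{-ct|\theta_i|^2}$, so $\EE|\hat\ell(\theta)|^2\le Cn^k\prod|\theta_i|^{-2}$. Recall the minors of the second difference matrix. One of them is $1$, so $\max|\theta_i|$ is comparable to $|\theta|$. As $\sum\theta_i=0$, at least two of the $|\theta_i|$ exceed $c|\theta|$. All the minors are nonzero, so any $k-2$ of the $\theta_i$ are independent and uniform when $\theta$ is uniform. Hence
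\[
\int_{\lambda\le|\theta|\le2\lambda}\prod|\theta_i|^{-2}\,d\theta\le C\lambda^{-4}\lambda^{(d-2)(k-2)}=C.
\]
Multiply the integrand by $|1-e^{iw\cdot\theta}|^2\le C\min(1,|w|^2|\theta|^2)$ and sum over dyadic $\lambda$. Parseval's identity gives \eqref{eq:fourier}.

Now couple each $X_i$ with $B_i$ as in \eqref{eq:KMT}, so that $\|Y-Z\|\le\log^2n$ on $[0,n]^k$ unless the coupling fails. Failure contributes $o(1)$ to the expectations of $V(n,r)$ and $\#\cR^+$, by Cauchy--Schwarz, since their second moments grow at most polynomially. Let $m=(\log n)/(2\alpha)$ and $N=N_{n,r}$. By scaling and Proposition \ref{prop:volume}, for every $x>0$,
\[
\EE V(n,2r)\sim n^k/m,\qquad\EE|\{N>xm\}|\sim e^{-x}n^k/m.
\]
When the coupling succeeds, the unit cubes centred at the points of $\cR^+$ lie in $Z([0,n]^k)+2rK$. So $\EE\#\cR^+\le(1+o(1))n^k/m$.

In the other direction, suppose that the coupling succeeds and $N(z)>xm$, and let $v$ be a lattice point nearest to $z$. Then the sum of $\ell(v+w)$ over $w\in2rK\cap\ZZ^D$ is at least $xm|rK|$. If $v\notin\cR$ then $\ell(v)=0$, so the average of $(\ell(v+w)-\ell(v))^2$ over these $w$ is at least $c(xm)^2$. By \eqref{eq:fourier}, the expected number of such $v$ is at most $Cn^k(\log r)/(xm)^2=o(n^k/m)$. Therefore $\EE\#\cR\ge(e^{-x}-o(1))n^k/m$. Letting $x\to0$ proves the lemma.
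\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Use the coupling \eqref{eq:KMT} and put $u=x\sqrt{n/\log n}$. Let $A_n$ be the event that some progression of spacing at least $u$ has all its terms within $\log^2n$ of $W[0,n]$. Measure space in units of $u$ and time in units of $u^2$. The time horizon becomes $T=x^{-2}\log n$ and the error becomes $\eps=u^{-1}\log^2n$. Since $T\phi(\eps)\to2/x^2$, \eqref{eq:poisson} gives $\PP(A_n)\to\exp(-2\kappa/x^2)$. If the coupling succeeds and $X[0,n]$ contains a progression of spacing at least $u$, then $A_n$ holds.

Conversely, fix $\eta>0$. We claim that on $A_n$, except with probability $o(1)$, the set $X[0,n+u^2]$ contains a progression of spacing at least $(1-\eta)u$. Let constants depend on $x$. By Lemma \ref{lem:tail}, at a cost of $C\omega(R)$ we may assume that the rescaled times realising $A_n$ have all their differences in $(1/R,R)$. For $h<1/(4R)$ they then lie in one of at most $C_Rh^{-k}T$ boxes of the grid $h\ZZ^k$, all with gaps of length at least $1/(2R)$. By Lemma \ref{lem:box}, the probability that $H_Q\setminus O_Q$ occurs for one of these boxes is at most $C_Rh^{-k}\exp(-ch^{-1/3})$.

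Write $\mathbf X(s)=(X(s_1),\dotsc,X(s_k))$, and let $t$ be the corner of $u^2Q$. Define $\cR$ and $\cR^+$ from the increments of $X$ on the intervals of $u^2Q$, with $hu^2$ in place of $n$. If $H_Q$ holds and the coupling succeeds, then $\|\Delta\mathbf X\|\le2\log^2n$ somewhere on $u^2Q$, so $-\Delta\mathbf X(t)\in\cR^+$. The injectivity shown in the proof of Lemma \ref{lem:box}, with the bound $\sup_v\PP(X(g)=v)\le Cg^{-d/2}$, shows that given these increments $\Delta\mathbf X(t)$ takes each value with probability at most $C_Ru^{-2k}$. So by Lemma \ref{lem:lattice}
\[
\PP\big(-\Delta\mathbf X(t)\in\cR^+\setminus\cR\big)=o(1/\log n),
\]
and the sum over all our boxes is $o(1)$.

Outside the events just excluded, the box $Q$ realising $A_n$ satisfies $O_Q$ and $-\Delta\mathbf X(t)\in\cR$. The latter means that $\mathbf X(s)$ is an exact progression for some $s\in u^2Q$. Its terms are within $2h^{1/3}u+2\log^2n$ of those of the progression realising $A_n$. Letting $n\to\infty$, then $h\to0$ and then $R\to\infty$ proves the claim.

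By either of the times $n$ and $n+u^2$, the walk $X$ has made $(1+o(1))dn$ steps, in probability. The range is increasing in the number of steps and the limit law is continuous in $x$. So replacing $n$ by $(1\pm\eta)n/d$ and letting $\eta\to0$ gives the theorem.
\end{proof}

\end{document}
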